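\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\par\medskip\noindent\textbf{Definition.}}{\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}}
\title{\large\bfseries SEPARATING SURFACES IN HAKEN 3-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normal surface theory decides whether a 3-manifold contains an incompressible
surface, but it gives little control over which normal sums are connected.
We prove that a very heavy connected two-sided normal surface can be made
lighter, and also heavier, while keeping it connected and preserving its
disc types and its mod 2 homology class. This gives an algorithm to decide
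whether a Haken 3-manifold contains a connected separating incompressible
surface, and an explicit bound on the weight of the lightest one. It also
gives algorithms to decide whether a hyperbolic 3-manifold contains
infinitely many connected incompressible surfaces, and whether a hyperbolic
knot has infinitely many incompressible Seifert surfaces.
\end{abstract}

\section{INTRODUCTION}

Algorithms for Haken 3-manifolds begin by finding a surface to cut along.
Jaco and Oertel~\cite{JO} showed how to find one, and Mijatovi\'c's
bound on Pachner moves~\cite{Mij} rests on explicit estimates for the
weights of all the surfaces in a hierarchy. Such estimates are usually
obtained by writing a heavy surface as a normal sum and passing to a summand.
This works only for properties that summands inherit. We shall be concerned
with two that they do not inherit: being connected and separating, and
being connected and of large genus.

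\begin{defin}
Throughout, $M$ is a compact connected orientable irreducible 3-manifold
with (possibly empty) incompressible boundary. A \textit{cutting surface}
in $M$ is a connected, properly embedded, two-sided, incompressible and
$\partial$-incompressible surface other than a sphere or a disc. If $M$ is
triangulated, the \textit{weight} $w(F)$ of a surface $F$ is the number of
points in which it meets the 1-skeleton.
\end{defin}

Whether a cutting surface separates determines whether it splits
$\pi_1(M)$ as an amalgamated product or as an HNN extension. A Haken
manifold need not have a separating one, as the 3-torus shows. The
difficulty in deciding this lies entirely in connectedness. Vanishing in
mod 2 homology is a congruence on normal coordinates, but two parallel
copies of any surface satisfy it. We write $e(x)=2^x$, and $e^3$ for its
third iterate.

\begin{thm}\label{sep}
Let $M$ be triangulated by $t$ tetrahedra. If $M$ contains a closed
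separating cutting surface which is not boundary parallel, then it contains
a normal one of weight at most $e^3(10^{15}t^3)$. Hence there is an
algorithm to decide whether such a surface exists.
\end{thm}

Call $M$ \textit{simple} if it contains no essential torus or annulus.
A simple manifold has finitely many cutting surfaces of each Euler
characteristic, and they can be listed. Such lists do not tell us whether
more surfaces are still to come. For example, some pretzel knots have
infinitely many incompressible Seifert surfaces. Wilson~\cite{W} showed
that this forces a closed essential surface in the knot exterior, which is
a necessary condition only.

\begin{thm}\label{fin}
There is an algorithm to decide whether a simple 3-manifold contains
infinitely many isotopy classes of cutting surfaces. If there are finitely
many, it produces a finite list representing all of them. The same holds
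for closed cutting surfaces, for closed separating ones, for closed
non-separating ones, and for the incompressible Seifert surfaces of a
hyperbolic knot.
\end{thm}

We know of no earlier algorithm for these problems. Agol, Hass and
Thurston~\cite{AHT} count the components of a \emph{given} normal surface
by counting the orbits of a system of interval isometries. Building on
Tollefson~\cite{T}, Dunfield, Garoufalidis and Rubinstein~\cite{DGR}
describe the set of all, possibly disconnected, closed essential surfaces
in a large class of hyperbolic manifolds. They single out the recognition
of the connected ones as the key obstacle to counting by genus.
Both theorems above follow from theorem~\ref{main}, which is a statement
about the set of all connected normal surfaces. We do not claim that its
bound is sharp, and we do not improve the bound on Pachner moves
in~\cite{Mij}.

The outline of the proof is borrowed from the theory of word equations,
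due to Makanin~\cite{Mak} and Plandowski~\cite{P}, whose relevance to normal
coordinates was shown in~\cite{SSS}. There a long solution either repeats a
finite configuration or contains a high power of a word, and in both cases
it can be shortened. But solving a word equation means keeping certain
orbits apart, whereas we have to keep orbits together. Lowering a high
power can break an orbit into many, just as a small change in the slope of
a curve on a torus can disconnect it. The main new step is
proposition~\ref{run}, which shows how to avoid this. The troublesome
systems are discrete versions of the axial case of the Rips
machine~\cite{BF}, although we use no results from that theory.

Section~\ref{s2} recalls what we need about normal surfaces and translates
them into systems of pairings. Section~\ref{s3} states the main theorem
and deduces theorems~\ref{sep} and~\ref{fin}. Section~\ref{s4} gives two
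ways of changing the length of a system, and section~\ref{s5} shows that
one of them applies to every long system.

\section{NORMAL SURFACES AND PAIRINGS}\label{s2}

\subsection{LEAST WEIGHT SURFACES}

Triangulations need not be combinatorial. Every cutting surface is isotopic
to a normal surface which has \textit{least weight} in its isotopy class.
We use the following two results. The first is Tollefson's strengthening
of the theorem of Jaco and Oertel (theorem 4.2 of~\cite{T}; see also
section 3 of~\cite{DGR}). The second is theorem 6.3.17 of~\cite{Mat}.

\begin{thm}\label{toll}
Let $F$ be a least weight normal cutting surface. Every connected two-sided
normal surface, all of whose disc types occur in $F$, is a least weight
cutting surface.
\end{thm}

\begin{thm}\label{matv}
If $M$ is simple, then for each $n$ there are finitely many isotopy classes
of cutting surfaces with $-\chi\leq n$, and representatives for them can be
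constructed.
\end{thm}

We also use the algorithms which test a given surface for being
incompressible, $\partial$-incompressible or boundary parallel
(see~\cite{JT}).

\subsection{SYSTEMS OF PAIRINGS}

\begin{defin}
A \textit{system} $\Sigma$ of \textit{length} $W$ consists of a set $Q$ of
integers with $\{0,W\}\subset Q\subset[0,W]$, and a finite set of
\textit{pairings}. A pairing is a translation $g:[a,b]\to[a',b']$ with
$a<b$ and $a,b,a',b'\in Q$. Both $Q$ and the set of pairings must be
invariant under the reflection $\iota(x)=W-x$.
\end{defin}

A \textit{segment} is an interval between consecutive points of $Q$. A
\textit{cell} is an interval $[x,x+1]$ with $x\in\ZZ$. The pairings generate
an equivalence relation on cells. We say that $\Sigma$ has \textit{size at
most $k$} if there are at most $k$ points in $Q$, at most $k$ pairings, and
at most $k$ classes of cells in $[0,W]$.

\begin{defin}
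A system $\Sigma^*$ \textit{imitates} $\Sigma$ if there is an order
preserving bijection $q\mapsto q^*$ from $Q$ to $Q^*$ under which the
pairings correspond, and
\begin{itemize}
\item[(a)] the numbers of classes of cells in $[0,W]$ and $[0,W^*]$ agree;
\item[(b)] segments of length one in $\Sigma$ have length one in $\Sigma^*$,
and two of them are equivalent in $\Sigma^*$ if and only if they are
equivalent in $\Sigma$;
\item[(c)] corresponding segments have lengths of the same parity.
\end{itemize}
We call $\Sigma$ \textit{flexible} if it has both a shorter and a longer
imitation.
\end{defin}

Let $F$ be a connected two-sided normal surface in a triangulation with $t$
tetrahedra, and let $X$ be a set of $r\geq1$ of its points on the
1-skeleton. We associate a system $\Sigma(F,X)$ to them, essentially as
in~\cite{AHT}. For each \emph{oriented} edge meeting $F$ take an interval
whose cells are the points of $F$ on that edge, in order. Lay these
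intervals end to end so that $\iota$ reverses the orientation of every
edge. Suppose a corner of a face is cut off by $c>0$ normal arcs. Orient
its two edges away from the corner and pair their first $c$ cells. Include
the mirror image of this pairing as well. Let $Q$ consist of the ends of
the edge intervals, of the domains and ranges of the pairings, and of the
cells coming from $X$.

A cell is a point of $F$ with a transverse direction. So in this
construction a two-sided component of a surface gives two classes of
cells, exchanged by $\iota$, and a one-sided component gives a single
$\iota$-invariant class. In particular the size of $\Sigma(F,X)$ is at
most $1000(t+r)$.

\begin{lem}\label{dict}
An imitation of $\Sigma(F,X)$ is of the form $\Sigma(F^*,X^*)$, where
$|X^*|=r$ and $F^*$ is a connected two-sided normal surface with the same
disc types as $F$. The surface $F^*$ separates if and only if $F$ does.
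If all the points of $F$ on some edge lie in $X$, then $F^*$ has the same
number of points on that edge and they all lie in $X^*$.
\end{lem}

\begin{proof}
The new lengths of the pairings prescribe a number of arcs in each corner.
The order and the coincidences among the points of $Q$ are unchanged. So
the two corners at the ends of a side of a face still fill that side exactly.

Consider a tetrahedron $ABCD$ whose quadrilaterals, if any, separate $AB$
from $CD$. The corners at $A$ of $ABC$ and $ABD$ end at the same point of
the edge $AB$. Their common new length is the new number of triangles at
$A$, and likewise at the other vertices. Removing the triangles leaves a
middle interval on each of $AC$, $AD$, $BD$ and $BC$. The remaining four
corners show that these intervals have equal lengths, which is the new
number of quadrilaterals. Each of these numbers vanishes exactly when it
did for $F$. This defines $F^*$.

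By (a) there are two classes of cells, and by (b) a cell coming from $X$ is
not equivalent to its mirror image. So $F^*$ is connected and two-sided. By
(c) the edge weights of $F$ and $F^*$ define the same class in
$H^1(M;\ZZ_2)$, and a connected surface separates precisely when this
class is zero. The last statement follows from (b).
\end{proof}

\section{STATEMENT OF THE MAIN THEOREM}\label{s3}

Put $B(n)=e^3(10^{11}n^3)$.

\begin{thm}\label{main}
Let $k\geq1000$. A system of size at most $k$ and of length greater than
$e^3(27k^3)$ is flexible. Consequently, if $F$ and $X$ are as above and
$w(F)>B(t+r)$, then there are surfaces $F_-$ and $F_+$, with all the
properties of $F^*$ in lemma~\ref{dict}, such that
$$r\leq w(F_-)<w(F)<w(F_+).$$
\end{thm}

The second statement is the first one applied to $\Sigma(F,X)$, which has
length $2w(F)$. It can be iterated in both directions. So we can bring the
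weight down to at most $B(t+r)$, and we can make it as large as we like.

\medskip\noindent\textbf{Proof of theorem~\ref{sep}.}
Let $F$ be a closed separating cutting surface which is not boundary
parallel, in least weight normal form. If $w(F)>B(14t)$, choose any $12t+1$
points for $X$ and lower the weight repeatedly. We get a closed connected
separating normal surface $F'$ with
$$12t<w(F')\leq B(14t)\leq e^3(10^{15}t^3).$$
By theorem~\ref{toll} it is a least weight cutting surface. The frontier of
a thin collar on a boundary component meets each edge at most twice, so it
has weight at most $12t$. Therefore $F'$ is not boundary parallel. The
algorithm tests all normal surfaces whose weight is within the bound.
\hfill$\Box$

\medskip\noindent\textbf{Proof of theorem~\ref{fin}.}
Let $\mathcal K$ be the class of surfaces in question. For Seifert surfaces
we use a triangulation with a single vertex on the boundary torus. An
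essential normal curve there is determined by its slope (see~\cite{JS}).
So all normal Seifert surfaces have the same computable number $r$ of
points on boundary edges, and we take these points as $X$. In the other
cases $X$ is any one point and $r=1$. By lemma~\ref{dict} and
theorem~\ref{toll}, applying theorem~\ref{main} to a least weight member of
$\mathcal K$ gives least weight members of $\mathcal K$. This remains true
if $X$ is enlarged.

Put $B=B(t+r)$. A normal surface of weight at most $B$ has at most $6tB$
normal arcs, so it has $-\chi\leq6tB$. Use theorem~\ref{matv} to make a
list $\mathcal L$ representing all cutting surfaces with $-\chi\leq6tB$,
and let $c$ bound their weights.

Suppose some member of $\mathcal K$ has $-\chi>6tB$. Its least weight
exceeds $B$, so we can raise the weight indefinitely. Least weight surfaces
of different weights are not isotopic, and hence $\mathcal K$ is infinite.
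Conversely, if $\mathcal K$ is infinite, it has a member of least weight
greater than $c$. Enlarge $X$ so that it has more than $c$ points, and at
most $r+c+1$, and lower the weight. We get a normal member of $\mathcal K$
whose least weight is greater than $c$ and at most $B(t+r+c+1)$. It is not
represented in $\mathcal L$, so it has $-\chi>6tB$.

It therefore suffices to search the normal surfaces of weight at most
$B(t+r+c+1)$ for a member of $\mathcal K$ with $-\chi>6tB$. If there is
none, then $\mathcal K$ is finite and all its members are represented in
$\mathcal L$.
\hfill$\Box$

\section{THE HIERARCHY OF WINDOW GRAPHS}\label{s4}

From now on $\Sigma$ is a system of length $W$ and size at most $k$, where
$k\geq1000$. We fix the constants
$$H=2^{k^3},\qquad E=H^{26},\qquad R=H^{27},\qquad S=2^{k^3E}.$$
All the polynomials in $k$ that occur below are smaller than $H$.

For an integer $\ell\geq0$, an \textit{$\ell$-window} is an interval
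$[x,x+\ell]$ with $x\in\ZZ$. Two windows are \textit{equivalent} if one is
carried to the other by a chain of pairings and their inverses, each
defined on the whole window to which it is applied. The directed graph
$\Gamma_\ell$ has the classes of $\ell$-windows as vertices and the
classes of $(\ell+1)$-windows as edges. Each edge runs from its initial
$\ell$-window to its final one. It is the analogue of the Rauzy graph of a
word.

Equivalently, $\Gamma_\ell$ is the quotient of $\RR$ by the
\textit{identifications at scale $\ell$}:
$$x\sim g(x)\quad\mbox{for }x\in[a,b-\ell],$$
where $g:[a,b]\to[a',b']$ runs over the pairings with $b-a\geq\ell$. Let
$\gamma_\ell:\RR\to\Gamma_\ell$ be the quotient map. For $s\leq\ell$ there
is a map $\rho:\Gamma_\ell\to\Gamma_s$ with $\rho\gamma_\ell=\gamma_s$.
The reflection $\mu(x)=W-\ell-x$ induces a direction reversing involution
of $\Gamma_\ell$, which we call its \textit{mirror}. The points of
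$Q\cup(Q-\ell)$, and their images in $\Gamma_\ell$, are \textit{marked} at
scale $\ell$. There are at most $2k$ of them and $\mu$ permutes them.

The classes of cells are the edges of $\Gamma_0$. We shall twice use the
following description of them.
\begin{itemize}
\item[($*$)] The graph $\Gamma_0$ is obtained from $\Gamma_\ell$ by
identifying, for each pairing $[a,b]\to[a',b']$, the last
$\min(\ell,b-a)$ edges of the paths $\gamma_\ell|[b-\ell,b]$ and
$\gamma_\ell|[b'-\ell,b']$.
\end{itemize}

Call an integer $c\geq0$ \textit{critical} if
$\rho_*:H_1(\Gamma_{c+1};\ZZ)\to H_1(\Gamma_c;\ZZ)$ is not an isomorphism.

\begin{lem}\label{basic}
For $\ell\geq1$ there are at most $k\ell$ classes of $\ell$-windows in
$[0,W]$. The rank of $H_1(\Gamma_\ell)$ is at most $k$. There are at most
$2k$ critical integers.
\end{lem}

\begin{proof}
Represent a window by its first cell. The relation on $\ell$-windows is
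obtained from the relation on cells by omitting at most $\ell-1$ generating
identifications for each pairing. So it has at most $k+k(\ell-1)$ classes.

For a pairing $g$ with $b-a\geq\ell$, the path from $a$ to $a'$ maps to a
cycle $z_g$ in $\Gamma_\ell$. For $x\in[a,b-\ell]$, the path from $x$ to
$g(x)$ maps to a homologous cycle. A loop in $\Gamma_\ell$ lifts to a
closed path in $\RR$ with jumps from $x$ to $g^{\pm1}(x)$. Filling in the
jumps shows that the $z_g$ generate $H_1(\Gamma_\ell)$.

Clearly $\rho_*(z_g)=z_g$. As $\ell$ decreases from $W+1$ to $0$, the rank
starts at zero and its increases add up to at most $k$. If $c$ is not the
length of a pairing, then $\rho_*$ is onto, so $c$ can be critical only if
the rank drops. There are at most $k$ lengths and at most $k$ drops.
\end{proof}

\subsection{TAME SCALES}

An integer $\ell$ with $1\leq\ell\leq W$ is \textit{tame} if every directed
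cycle in $\Gamma_\ell$ is longer than $\ell/E$.

An unmarked vertex of $\Gamma_\ell$ has just one incoming and one outgoing
edge, since an identification defined at an unmarked point is defined on
both sides of it. So the marked vertices cut $\gamma_\ell([-\ell,W])$ into
directed \textit{arcs}. By lemma~\ref{basic} there are at most $3k$ arcs,
of total length at most $k(\ell+1)+2\ell\leq3k\ell$. For $q\in Q$ let $P_q$
be the sequence of arcs traversed by $[q-\ell,q]$.

The \textit{state} at scale $\ell$ consists of:
\begin{itemize}
\item the directed graph of marked vertices and arcs, with its mirror;
\item the parity of the length of each arc;
\item for each $q\in Q$, the sequence $P_q$ and the position in it of each
point of $Q\cap[q-\ell,q]$.
\end{itemize}
If $\ell$ is tame, a directed path of length $\ell$ visits each vertex at
most $E$ times, so $P_q$ has at most $2kE$ terms. Up to isomorphism, the
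number of states at tame scales is therefore at most
$$(24k^3+1)^{3k}\,(3k+1)^{2k^2E}\,(2kE+2)^{k^2}\leq S.$$

\begin{prop}\label{tame}
If two tame scales, whose ratio is at least $R$, have isomorphic states,
then $\Sigma$ is flexible.
\end{prop}

\begin{proof}
Call the scales $\ell$ and $\ell'$, in either order. Subdivide
$[-\ell',W]$ at all preimages of marked vertices of $\Gamma_{\ell'}$. Each
of the resulting intervals traverses one arc. Give it the length of the
corresponding arc of $\Gamma_\ell$. Write $x^*$ for the new position of a
subdivision point $x$, with $0^*=0$. Since the sequences $P_q$ agree,
$(q-\ell')^*=q^*-\ell$ for all $q\in Q$. The new lengths are mirror
invariant, so $Q^*$ is symmetric.

Take a pairing $[a,b]\to[a',b']$. If $b-a\geq\ell'$, then $[a,b-\ell']$ and
$[a',b'-\ell']$ traverse the same arcs, so $b^*-a^*=b'^*-a'^*\geq\ell$. If
$b-a<\ell'$, the state records the positions of $a$ in $P_b$ and of $a'$ in
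$P_{b'}$. Then $b-a<\ell$, and both intervals keep their lengths. So we
have a system $\Sigma^*$. By symmetry $b-a\geq\ell'$ implies $b-a\geq\ell$,
and hence $\min(\ell,b-a)$ is unchanged in both cases.

The graph of $\Sigma^*$ at scale $\ell$ is $\Gamma_{\ell'}$ with the new
arc lengths, and that is $\Gamma_\ell$. Under this identification
$[q^*-\ell,q^*]$ traces the same path as $[q-\ell,q]$. Now ($*$) gives (a)
and (b), and the parities in the state give (c). So $\Sigma^*$ imitates
$\Sigma$.

Let $n$ be the number of intervals in the subdivision. As $\ell'$ is tame
and each arc has length at most $3k\ell'$,
$$W/(3k\ell')\leq n\leq 6kEW/\ell'.$$
If $\ell'\geq R\ell$, then $W^*\leq3k\ell n\leq18k^2EW/R<W$. Suppose
instead that $\ell\geq R\ell'$. Any $2k$ consecutive intervals repeat a
marked vertex. Since $\ell$ is tame, their new lengths add up to more than
$\ell/E$. Therefore
$$W^*+\ell\geq\Big(\frac{W}{6k^2\ell'}-1\Big)\frac{\ell}{E}>2W,$$
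and $W^*>W$. Both orders are available, so $\Sigma$ is flexible.
\end{proof}

\subsection{PERIODIC SCALES}

Let $C$ be a simple directed cycle in $\Gamma_s$, and let $\overline C$ be
its mirror image. A \textit{core} of $C$ is a maximal interval of positive
length which $\gamma_s$ maps into $C$. Cores are pairwise disjoint and lie
in $[0,W-s]$. We want to change the number of times that they wind round $C$.

We need a fact from linear algebra. Norms are supremum norms. Let $U$ be an
integer matrix with at most $5k^2$ columns and entries of absolute value at
most $4k^2$. Then
\begin{itemize}
\item[($**$)] either $Uu=0$ for a non-zero integer vector $u\geq0$ with
$|u|\leq H$, or $|x|\leq H|Ux|$ for all real $x\geq0$.
\end{itemize}
Indeed, all minors are at most $(20k^4)^{5k^2}\leq H/(5k^2)$ in absolute
value. If the cone $\{u\geq0:Uu=0\}$ is non-zero, apply Cramer's rule to an
extreme ray. Otherwise $\{y\geq0:Uy=Ux\}$ is a bounded polyhedron, and we
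apply Cramer's rule to its vertices.

\begin{prop}\label{run}
Let $C$ be a simple directed cycle of length $p$ in $\Gamma_s$, where
$s\geq1$, which is equal to or disjoint from $\overline C$. Let $m$ be the
length of its longest core. If
$$m\geq H^3s/2\qquad\mbox{and}\qquad s/p\geq H^{10}(m/s)^3,$$
then $\Sigma$ is flexible.
\end{prop}

\begin{proof}
Number the edges of $C$ in order by $\ZZ/p$. This assigns a \textit{phase}
to every cell in a core. The points marked at scale $s$ cut each core into
at most $3k$ \textit{pieces}. A piece is \textit{long} if its length is at
least $2s$.

Suppose a core $I$ meets $[a,b-s]$ in an interval of positive length, for a
pairing $g:[a,b]\to[a',b']$. Then $g$ maps this interval onto
$I'\cap[a',b'-s]$ for some core $I'$. Call this restriction of $g$ a
\textit{link}. Its domain and range are unions of pieces. By the definition
of $\Gamma_s$, two cells in cores are joined by a chain of links and their
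inverses if and only if they have the same phase.

Call a core \textit{special} if it contains a marked point, and
\textit{ordinary} otherwise. There are at most $2k$ special cores, and at
most $4k^2$ links involve them. A link between two ordinary cores maps the
whole of one onto the whole of the other. Identify ordinary cores along all
such links. We obtain a collection $\mathcal R$ of intervals with at most
$4k^2$ links. The graph formed by these intervals and links is connected,
because the longest core contains every phase. So $\mathcal R$ has at most
$5k^2$ pieces. Their ends will be called \textit{nodes}, and there are at
most $K=10k^2$ of them. There are exactly $p$ classes of cells in
$\mathcal R$.

Measure positions in each interval from its left end. A link then has the
form $y\mapsto y+d$, and we call $d$ its \textit{displacement}. The
\textit{holonomy} of a loop of links is the signed sum of their
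displacements. Holonomies are divisible by $p$, because links preserve
phase. The value $p$ occurs, because cells at distance $p$ in the longest
core are equivalent. Choose a spanning tree in the graph of links, and let
$p\alpha_i$ be the holonomies of its fundamental cycles. The integer vector
$\alpha=(\alpha_i)$ is then primitive, and $|\alpha|\leq4k^2m/p$.

We are going to add $\delta(\pi)$ to the length of each long piece $\pi$ of
$\mathcal R$. Call $\delta$ \textit{admissible} if it changes the domain
and the range of every link by the same amount and, in case
$\overline C=C$, it is mirror invariant. These are linear equations with
coefficients $0$ and $\pm1$. The holonomy of the $i$th cycle changes by a
linear form $f_i(\delta)$, whose coefficients are at most $4k^2$ in
absolute value. Put $f=(f_i)$.

\claim{1} There is a non-zero admissible integer vector $u\geq0$ with
$|u|\leq H$, and an integer $h_0\leq4^6H\sqrt{m/p}$, with the following
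property. Any $h_0$ consecutive integers include a $j$ for which
$\alpha+2jf(u)$ is primitive.

\medskip
Let $x$ be the vector of lengths of the long pieces, so that
$|x|\geq m/(3k)\geq H^3s/(6k)$. Leaving out the short pieces causes an
error of at most $6ks$ in each admissibility equation for $x$, and
$|f(x)-p\alpha|\leq24k^3s$. Apply ($**$) to the admissibility equations
together with $f=0$. If the first alternative holds, take that $u$ and
$h_0=1$.

Otherwise $|x|\leq H(p|\alpha|+24k^3s)$, which gives $|\alpha|\geq s/p>H^2$.
Now apply ($**$) to the admissibility equations alone. As $|x|>6ksH$, we
obtain a vector $u$. The vector $\beta=f(u)$ is non-zero and
$|\beta|\leq20k^4H<|\alpha|$. So it is not proportional to the primitive
vector $\alpha$, and some minor $N=|\alpha_i\beta_{i'}-\alpha_{i'}\beta_i|$
satisfies $0<N\leq H^2m/p$.

A prime that divides every entry of $\alpha+2j\beta$ divides $N$. Since
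$\alpha$ is primitive, each prime does so for at most one residue class of
$j$. Let $N$ have $\nu$ distinct prime factors and put $h_0=4^\nu$. By
inclusion and exclusion, more than $4^\nu/(\nu+1)-2^\nu\geq0$ of any $h_0$
consecutive integers avoid these classes. Only six primes are smaller than
16, so $h_0\leq4^6\sqrt N$. This proves claim 1.

\medskip
Put $h=(K+1)h_0$. For $|j|\leq h$ let $\mathcal R_j$ be the result of
applying $\delta=2pju$ to $\mathcal R$. Positions of nodes and
displacements of links are affine functions of $j$. Over the whole range of
$j$ each of them, and each length of a piece, varies by at most
$$\eta=24kphH\leq H^3\sqrt{mp}\leq\frac{s^2}{H^2m}.$$
The last inequality is our second hypothesis. In particular a long piece
keeps length at least $s$.

\claim{2} For all but at most $K$ values of $j$, there are at most $s/10$
classes of cells in $\mathcal R_j$.

\medskip
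Let $\omega=4\lfloor s/(40K)\rfloor$. Then $\omega\geq s/(20K)$ and
$\omega>4p$. Cut the intervals of $\mathcal R_j$ at every point in the
orbit of a node. Links carry the resulting \textit{blocks} to blocks. Every
block is equivalent to one whose left end is a node: follow a chain from
its left end until a node is first reached. So there are at most $K$
classes of blocks. If there are more than $s/10$ classes of cells, then
some node $v$ is the left end of a block longer than $\omega$. It is enough
to show that the same $v$ cannot do this for two values $j\neq j'$.

Suppose it does. In $\mathcal R_j$, and also in $\mathcal R_{j'}$, the
points in the orbit of $y=v+\omega/2$ are at least $\omega/2$ away from all
nodes and at least $\omega$ away from each other. The orbit in
$\mathcal R_j$ has $n\leq Km/\omega$ points, so
$$(n+2)\eta\leq60K^2s/H^2\leq\omega/4.$$
Let $\sigma$ be a word of length at most $n$ in the links and their
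inverses. If it is defined at $y$ in $\mathcal R_i$, write $y_\sigma(i)$
for the image. Induction on the length of $\sigma$ shows the following. The
word is defined at $y$ either for all $|i|\leq h$ or for none. The position
$y_\sigma(i)$ is affine in $i$ and varies by at most $(n+1)\eta$. It stays
in one piece, at least $\omega/4$ away from the ends of that piece.

If $y_\sigma(j)=y_\tau(j)$, then $y_\sigma(j')$ and $y_\tau(j')$ are less
than $\omega$ apart, so they are equal. Two affine functions which agree
twice agree everywhere, and hence $y_\sigma(0)=y_\tau(0)$. The words of
length less than $n$ reach the whole orbit in $\mathcal R_j$. It follows
that the points $y_\sigma(0)$, for these words, form a complete orbit in
$\mathcal R_0$. Its points are at least $\omega/4$ away from the nodes and
at least $\omega/2$ away from each other. So the $\omega/4$ cells to the
right of $y$ are pairwise inequivalent in $\mathcal R_0$. But
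$\mathcal R_0$ has only $p$ classes. This proves claim 2.

\medskip
By claims 1 and 2 there are a positive and a negative value of $j$ for
which $\mathcal R_j$ has at most $n_0=\lfloor s/10\rfloor$ classes of cells
and its holonomies generate $p\ZZ$. Fix either value. All lengths have
changed by multiples of $p$, so phases are still defined and are preserved
by the links.

We have not yet used the fact that a link comes from a pairing which
continues for a further distance $s$. Let $\mathcal R_j^+$ be obtained from
$\mathcal R_j$ by extending every interval and every link by $s$ to the
right.

\claim{3} Cells of $\mathcal R_j$ with the same phase are equivalent in
$\mathcal R_j^+$.

\medskip
We first show that every cell is equivalent in $\mathcal R_j$ to one at
position at least $s/2$. A node whose position has changed has a long piece
to its left, so its position is at least $s$ both before and after the
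change. Take a cell at a position below $s/2$. In $\mathcal R_0$ the cell
at that position is joined by a chain of links to a cell far along the
longest core. As long as the positions stay below $s/2$, the next link of
the chain is also defined in $\mathcal R_j$. It either has the same effect
there or lands at a position at least $s$. So an initial part of the same
chain does what we want.

Label each cell of $\mathcal R_j^+$ by its class in $\mathcal R_j^+$. Cells
which are equivalent in $\mathcal R_j$ then begin equal words of length
$s+1$. Let $A(y)$ be the word of length $s-n_0$ beginning at a cell $y$ of
$\mathcal R_j$. If $y$ has position at least $s/2$, then two of the cells
$y-n_0,\ldots,y$ are equivalent in $\mathcal R_j$. Hence $A(y)$ has a
period at most $n_0$. By the previous paragraph this holds for every $y$.

The theorem of Fine and Wilf~\cite{FW} says that a word with periods $d$
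and $d'$, and of length at least $d+d'$, has period $\gcd(d,d')$. Applied
to the overlap of $A(y)$ and $A(y+1)$, it shows that these words have the
same least period. Linked cells have the same word. Since the graph of
links is connected, all the $A(y)$ are read from a single primitive cyclic
word, of length $d$ say. The starting place of $A(y)$ in it is an element
$\theta(y)\in\ZZ/d$. The function $\theta$ is preserved by links and
increases by one from each cell to the next. So $d$ divides every holonomy,
and therefore $d$ divides $p$. By connectedness again, $\theta$ and the
phase differ by a constant modulo $d$. Thus the phase of $y$ determines
$A(y)$, and in particular the label of $y$. This proves claim 3.

\medskip
We now return to $\Sigma$. Change the length of every long piece of every
core of $C$ according to $\delta$. If $\overline C\neq C$, make the mirror
image changes in the cores of $\overline C$, which are disjoint from those
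of $C$. Their collection of intervals and links is the reflection of
$\mathcal R_j$. It has the same number of classes and the same group of
holonomies, so the proof of claim 3 applies to it too.

An interval $[q-s,q]$ with $q\in Q$ has marked ends, so its interior meets
no long piece and it is unchanged. It follows that $Q^*$ is symmetric and
that pairings shorter than $s$ keep their lengths. For the other pairings,
admissibility says that $[a,b-s]$ and $[a',b'-s]$ change in the same way,
core by core. We obtain a system $\Sigma^*$. As $u\geq0$ is non-zero,
$W^*-W$ has the sign of $j$. As $\delta$ is even, (c) holds.

Let $\varphi$ map the new line onto $\Gamma_s$ in the same way as
$\gamma_s$, except that each altered piece winds a further $\delta/p$ times
round its cycle. This map respects the identifications of $\Sigma^*$ at
scale $s$. Conversely, two cells with the same image under $\varphi$ are
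equivalent in $\Sigma^*$. For cells outside the cores this is because their
identifications at scale $s$ are unchanged. For cells inside the cores it
is claim 3, because the extended links are restrictions of pairings of
$\Sigma^*$. Finally, $\varphi$ traces the same path on $[q^*-s,q^*]$ as
$\gamma_s$ does on $[q-s,q]$. By ($*$) the classes of cells of $\Sigma^*$
and of $\Sigma$ are the same quotient of the set of edges of $\Gamma_s$.
This gives (a) and (b). Both signs of $j$ are available, so $\Sigma$ is
flexible.
\end{proof}

\section{PROOF OF THE MAIN THEOREM}\label{s5}

Assume that $\Sigma$ is not flexible. We have to bound $W$. We first use
proposition~\ref{run} to show that scales which are not tame occur only
near critical integers.

\begin{lem}\label{wild}
If $1\leq\ell\leq W$ and $\ell$ is not tame, then there is a critical
integer $c$, with $1\leq c\leq W$, such that $c^4/W^3\leq\ell\leq Rc$.
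\end{lem}

\begin{proof}
The graph $\Gamma_\ell$ has a directed cycle of length $p_0\leq\ell/E$. Let
$L$ be the largest scale at which there is a directed cycle of length at
most $p_0$, so that $\ell\leq L\leq W$. Let $v_0,v_1,\ldots$ be the
periodic sequence of vertices of such a cycle, and let $Y=[x,x+L]$
represent $v_0$. By induction on $i$, a subwindow of $Y$ starting at $x+i$
is equivalent to the initial subwindow of $v_i$ of the same length. So for
$s\leq L/2$ the path $\gamma_s|[x,x+L-s]$ runs repeatedly round a closed
walk. Let $C_s$ be the shortest such walk and $p(s)\leq p_0$ its length.
The function $p(s)$ does not increase when $s$ is lowered.

We now adjust $s$. Write $p=p(s)$. Suppose $C_s$ is not simple. Then two
$s$-windows of $Y$, at a distance $i$ with $0<i<p$, are equivalent. Each
contains $p$ consecutive $(s-p+1)$-windows. So at scale $s-p$ the periodic
sequence of edges is also invariant under the shift by $i$, and
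$p(s-p)\leq p/2$. Suppose next that $C_s$ shares a vertex with its mirror
image. Then an $s$-window of $Y$ is equivalent to one of $\iota(Y)$. For
the same reason $C_{s-p}$ has the same edges as its mirror image, and this
persists at all lower scales.

Start from $\lfloor L/H^3\rfloor$ and apply these steps, the second at most
once. The scale goes down by at most $3p_0$ in total. We reach a scale $s$
with
$$L/(2H^3)\leq s\leq L/H^3$$
at which $C=C_s$ is simple and is equal to or disjoint from $\overline C$.
Its length is $p\leq p_0$, and its longest core has length
$m\geq L-s\geq H^3s/2$. As $\Sigma$ is not flexible, proposition~\ref{run}
gives
\begin{equation}\label{ineq}
s/p<H^{10}(m/s)^3.
\end{equation}

On the other hand $s/p\geq E/(2H^3)=H^{23}/2$. So
$m>2H^4s\geq HL\geq(k+1)(L+1)$. By lemma~\ref{basic}, the $(L+1)$-windows
starting in $[0,W]$ fall into at most $(k+1)(L+1)$ classes. Hence
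$\gamma_{L+1}$ repeats a vertex on the longest core. A shortest repetition
gives a simple directed cycle $Z$ in $\Gamma_{L+1}$ which $\rho$ maps into
$C$. By the choice of $L$ it is longer than $p_0$, so it winds round $C$ at
least twice. A simple cycle in a graph is primitive in homology. So
$\rho_*:H_1(\Gamma_{L+1})\to H_1(\Gamma_s)$ is not an isomorphism, and
there is a critical integer $c$ with $s\leq c\leq L$.

Now $\ell\leq L\leq2H^3c\leq Rc$. Also, by~(\ref{ineq}) and the
inequalities $m\leq W$ and $s\geq c/(2H^3)$,
$$\ell\geq Ep>H^{16}s^4/W^3\geq c^4/W^3.$$
\end{proof}

Let $J$ be the integer with $R^J\leq W<R^{J+1}$, and suppose that
$J\geq2\cdot20^{2k}S$. Consider the scales $\ell_i=R^{J-i}$ for
$0\leq i\leq J$. If $\ell_i$ is not tame, then lemma~\ref{wild} gives a
critical integer $c$ with
$$i/4\leq\log_R(W/c)\leq i+2.$$
Put $T_n=20^nS$ for $n=0,\ldots,2k$. The $2k+1$ intervals $[T_n/4,4T_n]$
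are disjoint, and there are at most $2k$ critical integers. So one of these
intervals contains no number $\log_R(W/c)$ with $c$ critical. For that $n$
all the scales $\ell_i$ with $T_n\leq i\leq2T_n$ are tame. There are more
than $S$ of them, so two have isomorphic states. By proposition~\ref{tame}
the system is flexible, contrary to our assumption.

Therefore $J<2\cdot20^{2k}S$, and
$$\log_2W<27k^3\cdot2\cdot20^{2k}S\leq2^{2k^3E}\leq2^{H^{27}}.$$
In other words $W\leq e^3(27k^3)$. This proves theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston, \emph{The computational
complexity of knot genus and spanning area}, Trans. Amer. Math. Soc.
\textbf{358} (2006), 3821--3850.

\bibitem{BF} M. Bestvina and M. Feighn, \emph{Stable actions of groups on
real trees}, Invent. Math. \textbf{121} (1995), 287--321.

\bibitem{DGR} N. M. Dunfield, S. Garoufalidis and J. H. Rubinstein,
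\emph{Counting essential surfaces in 3-manifolds}, Invent. Math.
\textbf{228} (2022), 717--775.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for
periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if a
3-manifold is a Haken manifold}, Topology \textbf{23} (1984), 195--209.

\bibitem{JS} W. Jaco and E. Sedgwick, \emph{Decision problems in the space
of Dehn fillings}, Topology \textbf{42} (2003), 845--906.

\bibitem{JT} W. Jaco and J. L. Tollefson, \emph{Algorithms for the complete
decomposition of a closed 3-manifold}, Illinois J. Math. \textbf{39}
(1995), 358--406.

\bibitem{Mak} G. S. Makanin, \emph{The problem of solvability of equations
in a free semigroup}, Mat. Sb. \textbf{103} (1977), 147--236.

\bibitem{Mat} S. Matveev, \emph{Algorithmic topology and classification of
3-manifolds}, second edition, Springer, 2007.

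\bibitem{Mij} A. Mijatovi\'c, \emph{Triangulations of fibre-free Haken
3-manifolds}, arXiv:math/0306116.

\bibitem{P} W. Plandowski, \emph{Satisfiability of word equations with
constants is in PSPACE}, J. ACM \textbf{51} (2004), 483--496.

\bibitem{SSS} M. Schaefer, E. Sedgwick and D. \v{S}tefankovi\v{c},
\emph{Algorithms for normal curves and surfaces}, COCOON 2002, Lecture
Notes in Comput. Sci. \textbf{2387}, 370--380.

\bibitem{T} J. L. Tollefson, \emph{Isotopy classes of incompressible
surfaces in irreducible 3-manifolds}, Osaka J. Math. \textbf{32} (1995),
1087--1111.

\bibitem{W} R. T. Wilson, \emph{Knots with infinitely many incompressible
Seifert surfaces}, arXiv:math/0604001.

\end{thebibliography}

\end{document}
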